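\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Normal}{\mathcal{N}}

\title{A short proof of asymptotic normality, concentration, and\\ the Laplace approximation for generalized posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized posterior reweights a prior by $\exp(-nf_n)$, where $f_n$ need not come from a probability model. The main theorem of Miller (2021) gives deterministic conditions under which such a posterior concentrates, is asymptotically normal in total variation, and satisfies the Laplace approximation. In this article, we give a short, self-contained proof of that theorem at full strength. Central difference quotients show directly that the gradients and Hessians of $f_n$ converge. A single strong convexity inequality then locates the mode, settles the convex case, and supplies a Gaussian envelope for the dominated convergence theorem. The argument also yields Miller's abstract Bernstein--von Mises theorem, and it allows the bound on third derivatives to be weakened to equicontinuity of the Hessians.
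\end{abstract}

\section{Introduction}
\label{section:introduction}

The likelihood in Bayes' rule is often replaced by something cheaper or more robust, such as a pseudolikelihood, a partial likelihood, or an exponentiated loss. The result is a generalized posterior $\pi_n(\theta)\propto\exp(-nf_n(\theta))\pi(\theta)$. Since there may be no probability model behind $f_n$, the classical Bernstein--von Mises (BvM) theorem does not describe its behavior for large $n$.

\citet{miller2021} addressed this with theorems on deterministic sequences $(f_n)$, which yield almost sure limits whenever their hypotheses hold with probability one. We write ``Theorem M5'' for Theorem 5 of that article, and likewise for its other theorems. The main result is Theorem M5, which is applied there to exponential families, generalized linear models, Markov random fields, and the Cox model. Theorem M4 is a more abstract companion to it.

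In this article, we give a simpler proof of both theorems. We state the results (Section~\ref{section:BVM}) and compare the argument with earlier ones (Section~\ref{section:previous-work}). Complete proofs are in Sections~\ref{section:BVM-proof} and~\ref{section:derivatives-proof}. Beyond elementary calculus and compactness, they use only the ordinary dominated convergence theorem.

\subsection{Novelty and overview of the results}

The difficulty in Theorem M5 is that $f_n$ is only assumed to converge pointwise, and the curvature assumption is placed on the limit $f$. Laplace's method needs a mode of $f_n$ itself, the Hessian at that mode, and a lower bound on $f_n$ away from it. The original proof draws on four other theorems of that article, nine lemmas, two results from convex analysis, and the generalized dominated convergence theorem. Our proof has three parts.

\begin{enumerate}
\item[(a)] The gradient and Hessian of $f_n$ at a point are limits of central difference quotients, uniformly in $n$. The quotients involve only values of $f_n$, which converge. Hence the derivatives converge as well (Lemma~\ref{lemma:derivatives}).
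\item[(b)] It follows that all $f_n$ with $n$ large are strongly convex on one fixed ball. The resulting inequality produces the mode $\theta_n$ and handles the convex case. With a short compactness argument, it gives the global bound
\[ f_n(\theta)-f_n(\theta_n)\geq\min\{\lambda|\theta-\theta_n|^2,\ \delta\}. \]
\item[(c)] Given this bound, one application of dominated convergence yields all three conclusions (Theorem~\ref{theorem:integration}).
\end{enumerate}

The simplification lies mainly in (a) and (b). Part (c) is the classical Laplace method. Third derivatives play no role in the argument, so we state the main result (Theorem~\ref{theorem:main}) under a weaker smoothness hypothesis than that of Theorem M5.

\section{Asymptotic normality and the Laplace approximation}
\label{section:BVM}

All sets and functions are assumed measurable. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm, $B_r(x)$ for the open ball of radius $r$ at $x$, and $f'$ and $f''$ for the gradient and Hessian.

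\begin{condition}
\label{condition:setup}
The point $\theta_0$ is interior to $\Theta\subseteq\R^D$. The prior $\pi$ is a Lebesgue probability density on $\Theta$ that is continuous and positive at $\theta_0$. For $n=1,2,\ldots$, the function $f_n:\Theta\to\R$ is given, and
\[ z_n=\int_\Theta e^{-nf_n(\theta)}\pi(\theta)\,d\theta,\qquad \pi_n(\theta)=e^{-nf_n(\theta)}\pi(\theta)/z_n. \]
\end{condition}

We set $\pi=\pi_n=0$ outside $\Theta$. Given points $\theta_n\in\Theta$, let $q_n$ be the density of $\sqrt n(\theta-\theta_n)$ when $\theta\sim\pi_n$. For a positive definite matrix $H_0$, the conclusions of interest are concentration, the Laplace approximation, and asymptotic normality in total variation:
\begin{gather}
\int_{B_\varepsilon(\theta_0)}\pi_n(\theta)\,d\theta\longrightarrow1\quad\text{for every }\varepsilon>0, \label{equation:concentration}\\
z_n\sim\frac{e^{-nf_n(\theta_n)}\pi(\theta_0)}{(\det H_0)^{1/2}}\Big(\frac{2\pi}{n}\Big)^{D/2}, \label{equation:Laplace}\\
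\int_{\R^D}\big|q_n(x)-\Normal(x\mid0,H_0^{-1})\big|\,dx\longrightarrow0. \label{equation:normality}
\end{gather}
Equation~\ref{equation:Laplace} includes the assertion that $0<z_n<\infty$ for large $n$, so that $\pi_n$ is eventually well defined. We begin with abstract conditions for these conclusions.

\begin{theorem}
\label{theorem:integration}
Assume Condition~\ref{condition:setup}. Let $\theta_n\in\Theta$ converge to $\theta_0$, and let $H_0$ be positive definite. Suppose that
\begin{equation}
\label{equation:local}
n\big(f_n(\theta_n+x/\sqrt n)-f_n(\theta_n)\big)\longrightarrow\tfrac12x^\T H_0x\quad\text{for each }x\in\R^D,
\end{equation}
and that there are $\lambda,\delta>0$ such that, for all large $n$,
\begin{equation}
\label{equation:global}
f_n(\theta)-f_n(\theta_n)\geq\min\{\lambda|\theta-\theta_n|^2,\ \delta\}\quad\text{for all }\theta\in\Theta.
\end{equation}
Then Equations~\ref{equation:concentration}--\ref{equation:normality} hold.
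\end{theorem}

The proof is in Section~\ref{section:BVM-proof}. For the main theorem we need two definitions. Given $C^2$ functions $f_n$ on an open set $E$, we say that $(f_n'')$ is \emph{equicontinuous at} $\theta\in E$ if
\[ \omega_\theta(t):=\sup_n\,\sup_{|x|\leq t}\|f_n''(\theta+x)-f_n''(\theta)\|\longrightarrow0\quad\text{as }t\downarrow0. \]
As in \citet{miller2021}, a function on $\Theta$ is \emph{convex} if the usual inequality holds whenever all three points involved lie in $\Theta$. The set $\Theta$ itself need not be convex.

\begin{theorem}[Main theorem]
\label{theorem:main}
Assume Condition~\ref{condition:setup}, and let $E\subseteq\Theta$ be an open subset of $\R^D$ containing $\theta_0$. Suppose that each $f_n$ is $C^2$ on $E$ and that $(f_n'')$ is equicontinuous at every point of $E$. Suppose also that $f_n$ converges pointwise to $f:\Theta\to\R$ and that $H_0:=f''(\theta_0)$ is positive definite. Assume one of the following:
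\begin{enumerate}
\item\label{item:separated} there is a compact $K\subseteq E$, with $\theta_0$ in its interior, such that $f>f(\theta_0)$ on $K\setminus\{\theta_0\}$ and $\liminf_n\inf_{\theta\in\Theta\setminus K}f_n(\theta)>f(\theta_0)$;
\item\label{item:convex} every $f_n$ is convex, and $f'(\theta_0)=0$.
\end{enumerate}
Then there exist $\theta_n\to\theta_0$ such that $f_n'(\theta_n)=0$ for all large $n$, $f_n(\theta_n)\to f(\theta_0)$, and Equations~\ref{equation:concentration}--\ref{equation:normality} hold. Moreover, in this setting condition~\ref{item:convex} implies condition~\ref{item:separated}.
\end{theorem}

The proof is in Section~\ref{section:BVM-proof}. Theorem M5 is the special case in which $E$ is bounded, each $f_n$ is $C^3$ on $E$, and $M:=\sup_n\sup_{E}\|f_n'''\|<\infty$. Indeed, in that case the mean value inequality gives $\omega_\theta(t)\leq Mt$ as soon as the closed ball of radius $t$ at $\theta$ lies in $E$.

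Equicontinuity cannot be weakened to boundedness of the Hessians. Take $\Theta=\R$, a standard normal prior, and $f_n(\theta)=\theta^2/2+(1-\cos(\sqrt n\,\theta))/(2n)$. Then $f_n(\theta)\to\theta^2/2$ and $1/2\leq f_n''\leq3/2$, so the only critical point is $\theta_n=0$. However, $q_n$ converges to the non-normal density proportional to $\exp(-\frac12x^2+\frac12\cos x)$.

Theorem~\ref{theorem:integration} also gives Theorem M4, which involves no derivatives.

\begin{corollary}
\label{corollary:M4}
Assume Condition~\ref{condition:setup} with $\Theta=\R^D$. Let $\theta_n\to\theta_0$, and let $H_n$ be symmetric matrices converging to a positive definite $H_0$. Suppose that
\begin{enumerate}
\item there are $\varepsilon_0,c_0>0$ such that, for all large $n$ and all $|x|<\varepsilon_0$,
\[ \big|f_n(\theta_n+x)-f_n(\theta_n)-\tfrac12x^\T H_nx\big|\leq c_0|x|^3; \]
\item $\liminf_n\inf_{|\theta-\theta_n|\geq\varepsilon}\big(f_n(\theta)-f_n(\theta_n)\big)>0$ for every $\varepsilon>0$.
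\end{enumerate}
Then Equations~\ref{equation:concentration}--\ref{equation:normality} hold.
\end{corollary}

The proof is in Section~\ref{section:BVM-proof}. Apart from Theorem~\ref{theorem:integration}, the main theorem needs just one supporting result. It also shows that the derivatives of $f$ appearing in Theorem~\ref{theorem:main} exist.

\begin{lemma}[Convergence of derivatives]
\label{lemma:derivatives}
Let $E\subseteq\R^D$ be open, and let $f_n:E\to\R$ be $C^2$ functions converging pointwise to $f:E\to\R$. Suppose $(f_n'')$ is equicontinuous at every point of $E$. Then $f$ is twice differentiable, and $f_n'\to f'$ and $f_n''\to f''$ pointwise. Further, if $\xi_n\to\theta$ in $E$, then $f_n(\xi_n)\to f(\theta)$ and $f_n''(\xi_n)\to f''(\theta)$.
\end{lemma}

The proof is in Section~\ref{section:derivatives-proof}.

\section{Previous work}
\label{section:previous-work}

\subsection{Overview of related BvM results}

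Deterministic sequences of posteriors were studied by \citet{chen1985}, who proved convergence in distribution. He assumed concentration and a smoothness condition on the Hessians near the mode that is close to our equicontinuity hypothesis. \citet{kass1990} justified Laplace expansions for sequences of functions under bounds on higher derivatives. A textbook proof of convergence in total variation for i.i.d.\ models is given by \citet[Theorem 1.4.2]{ghosh2003}.

The statements reproved here are due to \citet{miller2021}, and his is the only earlier proof of Theorem M5 that we know of. Later articles, such as \citet{matsubara2022}, \citet{sonobe2026}, and \citet{fujisawa2026}, check the hypotheses of Theorem M4 and then quote it. \citet{winter2023} extend the theory to manifolds and to sequentially defined posteriors.

\citet{brunel2026} uses convex analysis to prove a BvM theorem for log-concave posteriors, with smoothness required only of the population loss. That result concerns i.i.d.\ data and log-concave priors, and the convergence is in probability. It therefore does not contain Theorem M5, even in the convex case.

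\subsection{Proof techniques}

We keep the overall plan of \citet{miller2021}, which is to transfer regularity between $f_n$ and $f$, localize, and integrate. Each stage is shortened as follows.

\textbf{Regularity.}
Theorem M7 is proved with six lemmas. It first descends from $f_n'''$ to $f_n$ to obtain uniform bounds and Lipschitz constants, and then climbs back to obtain convergence of $f_n'$ and $f_n''$ in turn. One of those lemmas uses the central second difference to show that the Hessians are bounded. We observe that central differences give convergence of both derivatives at once, with no prior bounds, so the descent is unnecessary. The underlying principle is old. \citet{frink1935} discusses termwise differentiation under equicontinuity, and the Cauchy argument is the usual one for interchanging limits \citep[Theorem 7.11]{rudin1976}. We claim no novelty for Lemma~\ref{lemma:derivatives} as a fact of analysis.

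\textbf{Localization.}
The original proof obtains $\theta_n$ by diagonalizing over shrinking balls and verifies separation at every radius. It treats the quadratic expansion in Theorem M6, and the convex case through Theorems 10.1 and 10.8 of \citet{rockafellar1970}. We work with a single radius, and Equation~\ref{equation:strong} provides the mode, the convex case, and the quadratic lower bound. We also avoid reducing to a convex set $E$, a step that requires an extra argument when $K$ does not fit inside the smaller set. The bound on the distance to a minimizer is standard in optimization \citep[Section 9.1.2]{boyd2004}. Extending a lower bound from a sphere along rays is a familiar device \citep{hjort1993}, which Miller also uses.

\textbf{Integration.}
Splitting the integral into a neighborhood of the mode and an exponentially small remainder is classical, and we use the same rescaled integrand as Miller. His proof builds a sequence of envelopes and shows that their integrals converge, in order to apply generalized dominated convergence. Under Equation~\ref{equation:global}, one fixed Gaussian envelope suffices.

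\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
{\Large\bf Supplementary material}
\end{center}

\section{Proofs of asymptotic normality results}
\label{section:BVM-proof}

\begin{proof}[Proof of Theorem~\ref{theorem:integration}]
The prior is bounded by some constant $C$ near $\theta_0$, and Equation~\ref{equation:global} remains true if $\delta$ is decreased. So we may assume that, for large $n$, $\pi(\theta)\leq C$ whenever $\lambda|\theta-\theta_n|^2<\delta$. Put
\[ g_n(x)=e^{-n[f_n(\theta_n+x/\sqrt n)-f_n(\theta_n)]}\,\pi(\theta_n+x/\sqrt n),\qquad g(x)=e^{-x^\T H_0x/2}\,\pi(\theta_0), \]
with $g_n(x)=0$ if $\theta_n+x/\sqrt n\notin\Theta$. Let $A_n=\{x:\lambda|x|^2<n\delta\}$.

By Equation~\ref{equation:local}, $g_n\mathbf{1}_{A_n}\to g$ pointwise. By Equation~\ref{equation:global}, for large $n$,
\[ g_n(x)\mathbf{1}_{A_n}(x)\leq Ce^{-\lambda|x|^2}\qquad\text{and}\qquad \int_{A_n^c}g_n\leq e^{-n\delta}\int\pi(\theta_n+x/\sqrt n)\,dx=n^{D/2}e^{-n\delta}\longrightarrow0. \]
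Dominated convergence therefore gives $g_n\to g$ in $L^1$. In particular,
\[ n^{D/2}e^{nf_n(\theta_n)}z_n=\int g_n\longrightarrow\int g=\frac{\pi(\theta_0)(2\pi)^{D/2}}{(\det H_0)^{1/2}}, \]
which is Equation~\ref{equation:Laplace}. Consequently $q_n=g_n/\int g_n$ converges in $L^1$ to $q:=g/\int g=\Normal(\cdot\mid0,H_0^{-1})$, which is Equation~\ref{equation:normality}. Finally, once $|\theta_n-\theta_0|<\varepsilon/2$, the mass of $\pi_n$ outside $B_\varepsilon(\theta_0)$ is at most $\int|q_n-q|+\int_{|x|\geq\varepsilon\sqrt n/2}q$. This tends to zero, proving Equation~\ref{equation:concentration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:derivatives}, $f$ is differentiable on $E$, so $f'(\theta_0)=0$ under either condition. The lemma also gives $b_n:=|f_n'(\theta_0)|\to0$ and $f_n''(\theta_0)\to H_0$. Let $4\lambda$ be the least eigenvalue of $H_0$. By equicontinuity at $\theta_0$, there is a closed ball $B\subseteq E$, with center $\theta_0$ and radius $r>0$, on which all eigenvalues of $f_n''$ are at least $2\lambda$ for all large $n$. For such $n$, Taylor's theorem gives
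\begin{equation}
\label{equation:strong}
f_n(\theta)-f_n(a)\geq f_n'(a)^\T(\theta-a)+\lambda|\theta-a|^2\qquad(a,\theta\in B).
\end{equation}
Taking $a=\theta_0$, we get
\begin{equation}
\label{equation:center}
f_n(\theta)-f_n(\theta_0)\geq|\theta-\theta_0|\,\big(\lambda|\theta-\theta_0|-b_n\big)\qquad(\theta\in B).
\end{equation}

\emph{The mode.}
Let $\theta_n$ minimize $f_n$ over $B$. The left side of Equation~\ref{equation:center} is nonpositive at $\theta_n$, so $|\theta_n-\theta_0|\leq b_n/\lambda\to0$. Thus $\theta_n$ is eventually interior to $B$, and then $f_n'(\theta_n)=0$. For fixed $x$ and large $n$, Taylor's theorem gives
\[ n\big(f_n(\theta_n+x/\sqrt n)-f_n(\theta_n)\big)=\tfrac12x^\T f_n''(\xi_n)x \]
with $\xi_n$ between $\theta_n$ and $\theta_n+x/\sqrt n$, so $\xi_n\to\theta_0$. Lemma~\ref{lemma:derivatives} now yields both Equation~\ref{equation:local} and $f_n(\theta_n)\to f(\theta_0)$.

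\emph{Condition~\ref{item:convex} implies condition~\ref{item:separated}.}
Letting $n\to\infty$ in Equation~\ref{equation:center} shows that $f>f(\theta_0)$ on $B\setminus\{\theta_0\}$. Now take $n$ large enough that also $b_n\leq\lambda r/2$. Given $\theta\in\Theta\setminus B$, let $\xi$ be the point where the segment from $\theta_0$ to $\theta$ meets the boundary of $B$. By Equation~\ref{equation:center} and convexity,
\[ f_n(\theta_0)+\lambda r^2/2\leq f_n(\xi)\leq\max\{f_n(\theta_0),f_n(\theta)\}. \]
Hence $f_n\geq f_n(\theta_0)+\lambda r^2/2$ on $\Theta\setminus B$, and condition~\ref{item:separated} holds with $K=B$.

\emph{The global bound.}
We may now assume condition~\ref{item:separated}. We claim that for some $\delta>0$ and all large $n$,
\begin{equation}
\label{equation:gap}
f_n(\theta)\geq f_n(\theta_0)+\delta\qquad(\theta\in\Theta\setminus B).
\end{equation}
If not, then along a subsequence there are $\xi_n\in\Theta\setminus B$ with $\limsup f_n(\xi_n)\leq f(\theta_0)$. By condition~\ref{item:separated}, these points eventually lie in $K$. Along a further subsequence they converge to some $\xi\in K$, and $|\xi-\theta_0|\geq r$. Lemma~\ref{lemma:derivatives}, applied to this subsequence, gives $f(\xi)\leq f(\theta_0)$. This contradicts condition~\ref{item:separated} and proves the claim.

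Equation~\ref{equation:global} now holds on $B$ by Equation~\ref{equation:strong} with $a=\theta_n$. It holds on $\Theta\setminus B$ by Equation~\ref{equation:gap}, since $f_n(\theta_n)\leq f_n(\theta_0)$. Theorem~\ref{theorem:integration} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:M4}]
For fixed $x$ and large $n$, the left side of Equation~\ref{equation:local} is within $c_0|x|^3/\sqrt n$ of $\frac12x^\T H_nx$, so Equation~\ref{equation:local} holds. Choose $\lambda>0$ such that all eigenvalues of $H_n$ are at least $4\lambda$ for large $n$, and let $\varepsilon=\min\{\varepsilon_0,\lambda/c_0\}$. For large $n$ and $|x|<\varepsilon$,
\[ f_n(\theta_n+x)-f_n(\theta_n)\geq2\lambda|x|^2-c_0|x|^3\geq\lambda|x|^2. \]
For large $n$ and $|x|\geq\varepsilon$, the second hypothesis bounds the same difference below by a fixed $\delta>0$. Thus Equation~\ref{equation:global} holds, and Theorem~\ref{theorem:integration} applies.
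\end{proof}

\section{Proof of convergence of derivatives}
\label{section:derivatives-proof}

\begin{proof}[Proof of Lemma~\ref{lemma:derivatives}]
Fix $\theta\in E$ and write $\omega=\omega_\theta$. By Taylor's theorem, for all $n$ and all small $x$,
\begin{align}
\big|f_n(\theta+x)-f_n(\theta)-f_n'(\theta)^\T x-\tfrac12x^\T f_n''(\theta)x\big|&\leq\tfrac12\omega(|x|)\,|x|^2, \label{equation:taylor}\\
\big|f_n'(\theta+x)-f_n'(\theta)-f_n''(\theta)x\big|&\leq\omega(|x|)\,|x|. \label{equation:taylor-gradient}
\end{align}
Let $u$ be a unit vector and let $t>0$ be small. Subtracting and adding the expansions in Equation~\ref{equation:taylor} at $x=tu$ and $x=-tu$ gives
\begin{align*}
\Big|f_n'(\theta)^\T u-\frac{f_n(\theta+tu)-f_n(\theta-tu)}{2t}\Big|&\leq\tfrac12t\,\omega(t),\\
\Big|u^\T f_n''(\theta)u-\frac{f_n(\theta+tu)-2f_n(\theta)+f_n(\theta-tu)}{t^2}\Big|&\leq\omega(t).
\end{align*}
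For fixed $t$, both quotients converge as $n\to\infty$. The error bounds do not depend on $n$ and vanish as $t\downarrow0$. Hence $f_n'(\theta)^\T u$ and $u^\T f_n''(\theta)u$ are Cauchy sequences. Since $u$ is arbitrary and the Hessians are symmetric, polarization shows that $f_n''(\theta)$ converges to some $H(\theta)$, while $f_n'(\theta)$ converges to some $v(\theta)$.

Letting $n\to\infty$ in Equation~\ref{equation:taylor} shows that $f$ is differentiable at $\theta$ with gradient $v(\theta)$. This holds at every point of $E$, so letting $n\to\infty$ in Equation~\ref{equation:taylor-gradient} shows that $f'$ is differentiable at $\theta$ with derivative $H(\theta)$.

Finally, let $\xi_n\to\theta$. Equation~\ref{equation:taylor} with $x=\xi_n-\theta$ gives $f_n(\xi_n)-f_n(\theta)\to0$, because $f_n'(\theta)$ and $f_n''(\theta)$ converge. Also, $\|f_n''(\xi_n)-f_n''(\theta)\|\leq\omega(|\xi_n-\theta|)\to0$. Therefore $f_n(\xi_n)\to f(\theta)$ and $f_n''(\xi_n)\to f''(\theta)$.
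\end{proof}

\end{document}
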